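\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{notation}{Notation}

\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\surj}{\twoheadrightarrow}
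\newcommand{\Lim}{\lim\nolimits}

\title[Choice and the generic pair conjecture]{Atomic toposes, recounting of types and the generic pair conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a complete NIP theory, and let $M$ be a saturated model of $T$ of cardinality $\aleph_\alpha>|T|$.
We prove that ${\rm Aut}(M)$ has at most $(|\alpha|+2)^{|T|}$ orbits on the types over $M$, and that this bound can be attained.
We deduce Shelah's generic pair conjecture for NIP theories at every cardinal $\lambda=\lambda^{<\lambda}>|T|$.
Shelah obtained such results for cardinals above $\beth_\omega$.
The proof given here is short and covers all cardinals, including $\aleph_1$.

As an application, we extend Kihara's correspondence between stability and the axiom of choice.
If $\lambda=\lambda^{<\lambda}>|T|$ is not strongly inaccessible, then $T$ is NIP if and only if the atomic topos of its models of cardinality at most $\lambda$ satisfies choice over the sheaf of saturated submodels.
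The same criterion holds for permutation models in set theory.
\end{abstract}

\maketitle

\section{Introduction}

A recent theorem of Kihara \cite{Kih26} turns stability into a choice principle.
For a complete first-order theory $T$ and a cardinal $\lambda\geq|T|$, let $\K_\lambda$ be the category of models of $T$ of cardinality at most $\lambda$ and elementary embeddings, and put $\E_\lambda(T)={\rm Sh}(\K_\lambda^{\rm op},J_{\rm at})$.
Then set-indexed products of epimorphisms in $\E_\lambda(T)$ are epimorphisms exactly when $T$ is stable in $\lambda$.
This criterion treats all unstable theories alike; it does not separate real closed fields from arithmetic.
Here we show that the topos also detects the next dividing line, NIP.

A saturated model $M$ of cardinality $\lambda$ gives two atoms of $\E_\lambda(T)$.
One is the representable sheaf $\yo M$ of embeddings of $M$.
The other is the sheaf $\Sat$ of their images.
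Choice over $\yo M$ is governed by the number of types over $M$, whereas choice over $\Sat$ is governed by their number \emph{up to automorphisms of $M$}.
We are thus led to two problems of Shelah, the recounting of types and the generic pair conjecture.
Our main results are the following.
\begin{itemize}
\item Theorem \ref{thm:recount}: If $T$ is NIP and $M$ is saturated of cardinality $\aleph_\alpha>|T|$, then there are at most $(|\alpha|+2)^{|T|}$ types over $M$ up to automorphisms of $M$.
\item Theorem \ref{thm:gpc}: Every NIP theory has the generic pair property at every $\lambda=\lambda^{<\lambda}>|T|$ with $2^\lambda=\lambda^+$.
\item Theorem \ref{thm:choice}: If $T$ is NIP and $\lambda=\lambda^{<\lambda}>|T|$, then $\E_\lambda(T)$ satisfies choice over $\Sat$. The converse holds when $\lambda$ is not strongly inaccessible.
\end{itemize}

The generic pair conjecture states that the generic pair property characterizes NIP.
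Shelah showed that the property fails for theories with the independence property \cite{Sh877,Sh906}.
He proved it for NIP theories first at measurable cardinals \cite{Sh900}, and then for $\lambda>|T|^++\beth_\omega^+$ \cite{Sh950}; see the introduction of \cite{KLS16} for this history.
The recounting theorem of \cite{Sh950} likewise concerns cardinals above $\beth_\omega$.
To our knowledge, the smaller cardinals have remained open.
For a countable theory under GCH, they include $\aleph_n$ for every $n\geq1$.
Theorems \ref{thm:recount} and \ref{thm:gpc} remove the restriction, and their proofs do not depend on \cite{Sh900,Sh950}.

For $\lambda=\lambda^{<\lambda}>|T|$ not strongly inaccessible, the theories fall into the three classes of Table \ref{table}.
More fully, the following five conditions are then equivalent (Theorem \ref{thm:choice} and Corollary \ref{cor:perm}).
\begin{enumerate}
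\item $T$ is NIP.
\item $\E_\lambda(T)$ satisfies choice over $\Sat$.
\item $M$ has a setwise universal extension (Definition \ref{def:universal}).
\item $\Aut(M)$ has at most $\lambda$ orbits on the types of finite tuples over $M$.
\item In the permutation model $W_\lambda[[\mon]]$, every well-ordered family of nonempty sets, each invariant under the setwise stabilizer of $M$, has a choice function.
\end{enumerate}

\begin{table}[t]\centering\small
\begin{tabular}{c|ccl}
Theory $T$ & Choice over $\yo M$ & Choice over $\Sat$ & Examples\\ \hline
stable & yes & yes & modules, ACF\\
unstable, NIP & no & yes & DLO, RCF, ACVF\\
not NIP & no & no & random graph, arithmetic\\[0.5em]
\end{tabular}
\caption{\small Dividing lines and choice in $\E_\lambda(T)$}\label{table}
\end{table}

The key technique is a description of an externally definable set as an ultrafilter limit, along a small set, of a relation that is approximated by definable sets (Proposition \ref{prop:presentation}).
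It has two ingredients.
The first is a local form of Shelah's decomposition argument \cite{Sh900}; see also \cite{KLS16,Sim20}.
The second replaces the complete ultrafilter on a measurable cardinal by a majority vote among finitely many positive sets of a complete filter.
The use of finitely many positive sets has precedents in \cite{Sh950} and in the work of Bays, Ben-Neria, Kaplan and Simon \cite{BBKS}, who removed $\beth_\omega$ from a theorem on large externally definable sets.
Majority votes of types appear in \cite{BKS}.
What is new here is the resulting description, and the exact criterion it yields for a type to be realized in an expansion of $M$ (Lemma \ref{lem:realize}).

\section{Atomic topos}

Throughout, $T$ is a complete theory with infinite models in a language $L$, and $|T|=|L|+\aleph_0$.
All models are elementary submodels of a monster model $\mon$.
In this section, $M$ is a saturated model of cardinality $\lambda\geq|T|$.

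\subsection{Choice over an object}

We use the following from \cite[Sections 2 and 4]{Kih26}.
An object of $\E_\lambda(T)$ is a functor $\K_\lambda\to{\bf Set}$ satisfying the sheaf condition for single embeddings.
Limits are computed pointwise, and the epimorphisms are the locally surjective maps.
The representable functors $\yo N$ are sheaves and are atoms.
An image of an atom is an atom, and every map from a nonzero object to an atom is an epimorphism.

\begin{definition}
A Grothendieck topos satisfies {\bf choice over $Y$} if, for every set-indexed family of epimorphisms $X_i\surj Y$, the map from their fibre product to $Y$ is an epimorphism.
\end{definition}

The fibre product is a pullback of $\prod_iX_i\to\prod_iY$.
Hence the axiom of choice for set-indexed families implies choice over every object.

\subsection{The sheaf of saturated submodels}

Let $\Sat(N)$ be the set of elementary submodels of $N$ that are isomorphic to $M$.
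Embeddings act by taking images.

\begin{obs}
$\Sat$ is a sheaf and an atom.
\end{obs}

\begin{proof}
Let $P\prec Q$, and let $M'\in\Sat(Q)$ be a matching element.
By strong amalgamation, there are embeddings $h,k$ of $Q$ into a model in $\K_\lambda$ that agree on $P$ and satisfy $h[Q]\cap k[Q]=h[P]$.
Since $h[M']=k[M']$, we get $M'\subseteq P$, so $M'\in\Sat(P)$.
This is the sheaf condition.
Moreover, $\Sat$ is the image of the atom $\yo M$ under $f\mapsto f[M]$.
\end{proof}

\begin{definition}\label{def:universal}
An extension $M\prec N\in\K_\lambda$ is {\bf setwise universal} if every extension $M\prec N'\in\K_\lambda$ has an elementary embedding $f\colon N'\to N$ with $f[M]=M$.
It is {\bf universal} if $f$ can always be taken to be the identity on $M$.
\end{definition}

\begin{lemma}\label{lem:criterion}~
\begin{enumerate}
\item $\E_\lambda(T)$ satisfies choice over $\Sat$ if and only if $M$ has a setwise universal extension.
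\item $\E_\lambda(T)$ satisfies choice over $\yo M$ if and only if $M$ has a universal extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Let $N$ be setwise universal, and let $X_i\surj\Sat$ be epimorphisms.
Local surjectivity gives $M\prec N_i$ and $x_i\in X_i(N_i)$ lying over $M\in\Sat(N_i)$.
Choose $f_i\colon N_i\to N$ with $f_i[M]=M$.
The images of the $x_i$ in $X_i(N)$ all lie over $M\in\Sat(N)$.
So the fibre product is nonzero, and it covers the atom $\Sat$.

Conversely, let $N_i$ run through the extensions of $M$ in $\K_\lambda$, up to isomorphism over $M$.
The maps $\yo N_i\to\Sat$ given by $f\mapsto f[M]$ are epimorphisms.
An element of their fibre product is a family of embeddings $f_i\colon N_i\to N$ such that $f_i[M]$ does not depend on $i$.
Replacing $N$ by an isomorphic copy, we may assume that this common image is $M$.

(2) Argue in the same way, with the restriction of $f$ to $M$ in place of $f[M]$.
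\end{proof}

\section{Externally definable sets}

In Sections 3--5, we assume that $T$ is NIP.
In this section, $M$ is an arbitrary model.

\subsection{Tools}

A set $D\subseteq M^n$ is {\bf externally definable} if $D=\varphi(a,M)$ for a formula $\varphi(x,y)$ and a finite tuple $a$ in $\mon$.
We use three standard facts.

\begin{fact}[Sauer--Shelah; see {\cite[Section 6.1]{Sim15}}]\label{fact:ss}
For each formula $\varphi(x,y)$ there is $k$ such that, for all $n\geq2$ and $b_1,\dots,b_n$, there are at most $n^k$ sets of the form $\{i:\varphi(a,b_i)\}$.
\end{fact}

\begin{fact}[Shelah \cite{Sh783}; see {\cite[Chapter 3]{Sim15}}]\label{fact:exp}
Let $M^*$ be an expansion of $M$ by externally definable relations.
Then every relation definable in $M^*$ is externally definable in $M$, and ${\rm Th}(M^*)$ is NIP.
\end{fact}

\begin{fact}[{see \cite[Proposition 2.36]{Sim15}}]\label{fact:morley}
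In an NIP theory, two global $A$-invariant types are equal if their Morley sequences over $A$ have the same type over $A$.
\end{fact}

\subsection{Covering small subsets}

Call a finite tuple $c$ {\bf $\lambda$-small} if $\tp(c/M)$ is finitely satisfiable in a subset of $M$ of cardinality less than $\lambda$.
If $c$ is $\lambda$-small and $\tp(c'/Mc)$ is finitely satisfiable in such a subset, then $cc'$ is $\lambda$-small.
Indeed, in a formula of $\tp(cc'/M)$ one first replaces $c'$ and then $c$.

The first assertion of the next lemma is essentially due to Shelah \cite{Sh900}.

\begin{lemma}\label{lem:cover}
Suppose that $\cf(\lambda)>|T|$.
Let $D=\varphi(a,M)$, and let $c_*$ be $\lambda$-small.
There are a $\lambda$-small tuple $c$ extending $c_*$ and a formula $\chi(y,z,w)$ such that, for every $A\subseteq D$ with $|A|<\lambda$, some $f\in M^{|w|}$ satisfies
\begin{equation}\label{eq:cover}
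A\subseteq\chi(\mon,c,f)\subseteq\varphi(a,\mon).
\end{equation}
If $\lambda$ is singular, $c$ and $\chi$ can be chosen so that this holds whenever $|A|\leq\lambda$.
\end{lemma}

\begin{proof}
Consider finite sequences $(q_k,c_k^1,c_k^0)_{k<n}$ with the following properties, where $c_{<k}$ denotes $c_*c_0^1c_0^0\cdots c_{k-1}^1c_{k-1}^0$.
\begin{enumerate}
\item $q_k(y)$ is a global type, finitely satisfiable in a subset of $D$ of cardinality less than $\lambda$.
\item $c_k^1$ realizes $q_k|Mc_{<k}$, and $\neg\varphi(a,c_k^1)$ holds.
\item $c_k^0$ realizes $q_k|Mac_{<k}c_k^1$.
\end{enumerate}
By (1) and (3), $\varphi(a,c_k^0)$ holds.
Each $q_k$ is $M$-invariant, so by induction the type of $(c_k^{\eta(k)})_{k<n}$ over $M$ is the same for all $\eta\in2^n$.
Hence conjugates of $a$ cut out all $2^n$ subsets of $\{c_k^0:k<n\}$.
By Fact \ref{fact:ss}, $n$ is bounded.
Take a sequence of maximal length $n$, and put $c=c_{<n}$.
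This tuple is $\lambda$-small.

Let $A\subseteq D$ have cardinality less than $\lambda$, and let $Z$ be the closure in $S_y(Mc)$ of the set of types of members of $A$.
Each $p\in Z$ extends to a global type finitely satisfiable in $A$.
If $p$ had a realization satisfying $\neg\varphi(a,y)$, we could lengthen the sequence.
Thus each $p\in Z$ contains a formula implying $\varphi(a,y)$.
Since $Z$ is compact, a finite disjunction $\chi(y,c,f)$ of these formulas satisfies (\ref{eq:cover}).

One formula $\chi$ works for all $A$.
Otherwise, choose a counterexample $A_\chi$ for each $\chi$.
Their union has cardinality less than $\lambda$, since $\cf(\lambda)>|T|$, and this contradicts the previous paragraph.

Now let $\lambda$ be singular, and let $\rho(a,c,w)$ be the formula $\forall y\,(\chi(y,c,w)\to\varphi(a,y))$.
Apply what we have proved to $\rho(a,c,M)$, with $c$ in place of $c_*$.
We obtain a $\lambda$-small $c'$ extending $c$ and a formula $\chi'$.
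Given $A\subseteq D$ with $|A|\leq\lambda$, write it as the union of $\cf(\lambda)$ sets $A_i$ of cardinality less than $\lambda$, and choose $f_i$ satisfying (\ref{eq:cover}) for $A_i$.
There is $f'$ in $M$ such that $\chi'(w,c',f')$ holds of every $f_i$ and implies $\rho(a,c,w)$.
Then
\[\exists w\,\bigl(\chi'(w,c',f')\wedge\chi(y,c,w)\bigr)\]
holds on $A$ and implies $\varphi(a,y)$.
So $c'$ and this formula are as required.
\end{proof}

\subsection{Majority votes}

Let $\chi(v,w)$ be a formula, and let $\F$ be a proper filter on a set $I\subseteq M^{|w|}$.
A subset of $I$ is null if its complement belongs to $\F$, and positive otherwise.
For $e\in M^{|v|}$, put $U_e=\{f\in I:\chi(e,f)\}$.
For a positive set $P$, we say that $e$ is {\bf true on $P$} if $P\setminus U_e$ is null, and {\bf false on $P$} if $P\cap U_e$ is null.
If neither holds, $e$ {\bf splits} $P$.

\begin{lemma}\label{lem:majority}
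There is a nonempty finite family $\PP$ of positive sets such that every $e\in M^{|v|}$ splits fewer than half of the members of $\PP$.
\end{lemma}

\begin{proof}
Suppose not.
Given $e_1,\dots,e_n$, let $\PP_n$ be the family of positive cells of the partition of $I$ generated by $U_{e_1},\dots,U_{e_n}$.
Choose $e_{n+1}$ splitting at least half of them.
Each member of $\PP_n$ contains a member of $\PP_{n+1}$, and each one that is split contains two.
Hence $|\PP_n|\geq(3/2)^n$ for all $n$, contrary to Fact \ref{fact:ss}.
\end{proof}

\subsection{Presentations}

\begin{notation}
For an ultrafilter $\U$ on a set $B\subseteq M^k$ and a set $X\subseteq M^{n+k}$, put
\[\Lim_\U X=\{m\in M^n:\{b\in B:(m,b)\in X\}\in\U\}.\]
This operation commutes with finite unions.
It also preserves external definability: if $X$ is defined by $\psi(a,y,z)$, substitute for $z$ a realization of the limit type of $\U$ over $Ma$.
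\end{notation}

\begin{definition}
A {\bf $\kappa$-presentation} of $D\subseteq M^n$ is a triple $(B,\U,E)$, where $B\subseteq M^k$ has cardinality less than $\kappa$, $\U$ is an ultrafilter on $B$, and $E\subseteq M^{n+k}$ is externally definable, such that:
\begin{enumerate}
\item[(P1)] $D\subseteq\Lim_\U E$.
\item[(P2)] Every subset of $E$ of cardinality less than $\kappa$ is contained in a set $X$ that is $L$-definable with parameters in $M$ and satisfies $\Lim_\U X\subseteq D$.
\end{enumerate}
A {\bf presentation} is a $\kappa$-presentation for some infinite $\kappa$.
\end{definition}

Note that a $\kappa$-presentation is also a $\kappa'$-presentation whenever $|B|<\kappa'\leq\kappa$.

\begin{prop}\label{prop:presentation}
If $\cf(\lambda)>|T|$, then every externally definable set $D$ has a $\lambda$-presentation.
\end{prop}

\begin{proof}
Let $\kappa=\lambda$ if $\lambda$ is regular, and $\kappa=\lambda^+$ otherwise.
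Take $c$ and $\chi(y,z,w)$ from Lemma \ref{lem:cover}, so that every $A\subseteq D$ with $|A|<\kappa$ is covered as in (\ref{eq:cover}).
As $c$ is $\lambda$-small, $\tp(c/M)$ is the limit type of an ultrafilter $\U$ on a set $B\subseteq M^{|z|}$ with $|B|<\lambda$.
Thus, for $m$ and $f$ in $M$,
\begin{equation}\label{eq:limit}
\chi(m,c,f)\iff\{b\in B:\chi(m,b,f)\}\in\U.
\end{equation}
For $A\subseteq D$ with $|A|<\kappa$, put
\[I=\{f\in M^{|w|}:\chi(M,c,f)\subseteq D\},\qquad I_A=\{f\in I:A\subseteq\chi(M,c,f)\}.\]
The sets $I_A$ are nonempty and $\kappa$ is regular, so they generate a proper $\kappa$-complete filter $\F$ on $I$.
Apply Lemma \ref{lem:majority} with $v=yz$ to obtain $\PP$.

For each $P\in\PP$, extend $\F\cup\{P\}$ to an ultrafilter, and let $f_P$ be a realization in $\mon$ of its limit type over $M$.
If $e$ is true on $P$, then $\chi(e,f_P)$ holds; if $e$ is false on $P$, then it fails.
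Define the externally definable set
\[E=\{e\in M^{|yz|}:\chi(e,f_P)\text{ holds for more than half of the }P\in\PP\}.\]

(P1):
Let $m\in D$.
Since $\PP$ is finite, there is $B_0\in\U$ such that, for each $P\in\PP$, the status of $(m,b)$ on $P$ (true, false or splitting) is the same for all $b\in B_0$.
Suppose that this status is false for some $P$.
By $\kappa$-completeness, there is $f\in P\cap I_{\{m\}}$ lying outside $U_{(m,b)}$ for every $b\in B_0$.
This contradicts (\ref{eq:limit}).
So, for $b\in B_0$, the tuple $(m,b)$ is true on every $P$ that it does not split.
These $P$ form more than half of $\PP$.
Hence $(m,b)\in E$ for all $b\in B_0$.

(P2):
Let $e\in E$.
More than half of the $P$ satisfy $\chi(e,f_P)$, and more than half are not split by $e$.
Therefore $e$ is true on some $P\in\PP$.
Now let $E_0\subseteq E$ have cardinality less than $\kappa$.
By $\kappa$-completeness, each $P\in\PP$ has an element $g_P$ that lies in $U_e$ for every $e\in E_0$ which is true on $P$.
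The set $X$ defined by $\bigvee_{P\in\PP}\chi(y,z,g_P)$ then contains $E_0$.
By (\ref{eq:limit}), $\Lim_\U X=\bigcup_P\chi(M,c,g_P)$, which is contained in $D$ because $g_P\in I$.
\end{proof}

\begin{cor}\label{cor:scales}
For every cardinal $\lambda$ and externally definable set $D$, there is a family of at most $|T|$ presentations of $D$ that contains a $\nu^+$-presentation for each cardinal $\nu$ with $|T|\leq\nu<\lambda$.
\end{cor}

\begin{proof}
We use induction on $\lambda$; there is nothing to prove if $\lambda\leq|T|$.
If $\cf(\lambda)>|T|$, take a $\lambda$-presentation $(B,\U,E)$.
It serves for all $\nu$ with $|B|\leq\nu<\lambda$, and we add the family given by the induction hypothesis for $|B|$.
If $\cf(\lambda)\leq|T|<\lambda$, take the union of the families for a cofinal set of $\cf(\lambda)$ smaller cardinals.
\end{proof}

\section{Recounting of types}

\begin{theorem}\label{thm:recount}
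Let $T$ be NIP, and let $|T|\leq\theta<\lambda=\aleph_\alpha$ be cardinals.
If $M$ is a saturated model of cardinality $\lambda$ and $x$ is a tuple of at most $\theta$ variables, then $\Aut(M)$ has at most $(|\alpha|+2)^\theta$ orbits on $S_x(M)$.
\end{theorem}

The proof classifies suitable expansions of $M$ up to isomorphism.

\begin{notation}
For a tuple $d$ in $\mon$ of any length, $M[d]$ is the expansion of $M$ by a predicate for $\varphi(d_0,M)$, for each formula $\varphi$ and each finite subtuple $d_0$ of $d$.
Its language $L_d$ depends only on the index set of $d$.
An isomorphism $M[d]\to M'[d']$ is the same as an isomorphism $M\to M'$ carrying $\tp(d/M)$ to $\tp(d'/M')$.
We identify an $L_d$-formula without parameters with the relation it defines.
By Fact \ref{fact:exp}, this relation is externally definable.
\end{notation}

\subsection{Realizing types in an expansion}

The structure $M[d]$ need not be saturated.
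The next lemma says exactly which types it omits.

\begin{lemma}\label{lem:realize}
Let $M$ be $\nu^+$-saturated, let $|L_d|+\aleph_0\leq\nu$, and let $A\subseteq M$ have cardinality at most $\nu$.
Suppose that each $L_d$-formula $D$ is given a $\nu^+$-presentation $(B_D,\U_D,E_D)$, where $E_D$ is an $L_d$-formula and $B_D$ consists of tuples from $A$.
Then a complete type $r(y)$ over $A$, in the sense of $M[d]$, is realized in $M[d]$ if and only if, for all $D$ and all tuples $u$ from $A$,
\begin{equation}\label{eq:cont}
D(y,u)\in r\quad\Longrightarrow\quad\{b\in B_D:E_D(y,u,b)\in r\}\in\U_D.
\end{equation}
\end{lemma}

\begin{proof}
($\Rightarrow$) This is (P1).

($\Leftarrow$)
Choose $A_1$ with $A\subseteq A_1\subseteq M$ and $|A_1|\leq\nu$, containing a realization of each finite subset of $r$.
For each $D$, (P2) gives an $L(M)$-definable set $X_D$ that contains every tuple of $E_D$ with entries in $A_1$ and satisfies $\Lim_{\U_D}X_D\subseteq D$.
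Let $\Sigma(y)$ consist of all formulas $X_D(y,u,b)$ such that $u$ is from $A$, $b\in B_D$ and $E_D(y,u,b)\in r$.

Each finite subset of $\Sigma$ is satisfied by any realization in $A_1$ of the corresponding finite subset of $r$.
Moreover, $\Sigma$ is a set of $L$-formulas with at most $\nu$ parameters.
Hence some $m\in M$ realizes $\Sigma$.
If $D(y,u)\in r$, then (\ref{eq:cont}) gives $(m,u)\in\Lim_{\U_D}X_D\subseteq D$.
Thus $m$ realizes $r$.
\end{proof}

\subsection{Charts}

Fix $M$, $\theta$ and $\lambda$ as in Theorem \ref{thm:recount}.

\begin{definition}
A {\bf chart} consists of a tuple $d$ of cardinality $\theta$ and a family $(D_j,E_j,B_j,\U_j,\Lambda_j)_{j<\theta}$ satisfying the following.
\begin{enumerate}
\item[(C1)] $D_j$ and $E_j$ are $L_d$-formulas, $(B_j,\U_j,E_j)$ is a presentation of $D_j$, and $|B_j|<\lambda$.
\item[(C2)] For every $L_d$-formula $D$ and cardinal $\theta\leq\nu<\lambda$, there is $j$ such that $D_j=D$ and $(B_j,\U_j,E_j)$ is a $\nu^+$-presentation.
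\item[(C3)] $\Lambda_j$ assigns to each $L_d$-formula $\psi(y,z)$, where $|z|$ is the length of the tuples in $B_j$, an $L_d$-formula $\Lambda_j\psi$ defining $\Lim_{\U_j}\psi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chart}
For every tuple $a$ of length at most $\theta$, there is a chart with $d=aa'$, where $a'$ has length $\theta$.
\end{lemma}

\begin{proof}
Starting with $a$, repeat the following step $\omega$ times.
For each formula of the current expansion, choose at most $|T|$ presentations by Corollary \ref{cor:scales}, keeping only those with $|B|<\lambda$.
Add to the tuple the parameters that define their relations $E$.
Also add parameters defining $\Lim_\U\psi$, for each current formula $\psi$ and each ultrafilter $\U$ chosen so far.
Every step adds at most $\theta$ objects.
Reindex the union, with repetitions if necessary.
\end{proof}

Given a chart, put $\mu_j=|B_j|+\theta$.
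Choose an enumeration $(m_\xi)_{\xi<\lambda}$ of $M$, with repetitions allowed, such that the entries of the tuples in $B_j$ all occur before $\mu_j$.
To do so, use the G\"odel pairing function $\Gamma$, which maps $\mu\times\mu$ onto $\mu$ for each infinite cardinal $\mu$.
List these entries at the places $\Gamma(j,\eta)$ with $\eta<\mu_j$, and list $M$ at the places $\Gamma(\theta,\eta)$ with $\eta<\lambda$.

The {\bf invariant} of the enumerated chart consists of:
\begin{enumerate}
\item the syntactic data $(D_j,E_j,\Lambda_j)_{j<\theta}$;
\item the type of $(m_\xi)_{\xi<\theta}$ in $M[d]$;
\item the sequence of cardinals $(\mu_j)_{j<\theta}$.
\end{enumerate}
For a fixed index set of $d$, there are at most $2^\theta$ possibilities for (1) and (2), and at most $|\alpha|^\theta$ for (3).

\begin{lemma}\label{lem:iso}
If two enumerated charts, with tuples $d$ and $d'$ on the same index set, have the same invariant, then $M[d]\simeq M[d']$.
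\end{lemma}

\begin{proof}
We mark the data of the second chart with primes.

\begin{claim}
Let $\theta\leq\nu<\lambda$, and let $g$ be a partial elementary map from $M[d]$ to $M[d']$ with domain $A$ of cardinality at most $\nu$.
Suppose that $m_\xi\in A$ and $m'_\xi\in g[A]$ for all $\xi<\nu$.
Then, for every $m\in M$, the map $g$ extends to a partial elementary map defined at $m$.
\end{claim}

\begin{proof}[Proof of the claim]
Embed $M[d]$ and $M[d']$ elementarily in a monster model of their common theory, so that $g$ becomes the identity on $A$.
This theory is NIP by Fact \ref{fact:exp}.

Let $j$ satisfy $\mu_j\leq\nu$.
Then $B_j$ and $B'_j$ consist of tuples from $A$, so the global limit types $p_j$ of $\U_j$ and $p'_j$ of $\U'_j$ are $A$-invariant.
Let $u$ be a tuple from $A$.
A formula $\psi(u,z_1,\dots,z_n)$ holds of a Morley sequence of $p_j$ over $A$ if and only if
\[\text{for $\U_j$-almost all $b_n$, \dots, for $\U_j$-almost all $b_1$,}\quad\psi(u,b_1,\dots,b_n).\]
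By (C3), this says that $u$ satisfies the formula obtained by applying $\Lambda_j$ to $\psi$ in the variables $z_1,\dots,z_n$ successively.
The same formula does this for $p'_j$, since $\Lambda_j=\Lambda'_j$.
So the Morley sequences of $p_j$ and $p'_j$ have the same type over $A$.
Fact \ref{fact:morley} gives $p_j=p'_j$.

Let $r=\tp(m/A)$.
For a formula $D$, use (C2) for the second chart to choose $j$ with $D_j=D$ such that $(B'_j,\U'_j,E_j)$ is a $\nu^+$-presentation.
Then $\mu_j\leq\nu$.
If $D(y,u)\in r$, then (P1) for the first chart gives $E_j(m,u,z)\in p_j=p'_j$.
Thus $E_j(y,u,b)\in r$ for $\U'_j$-almost all $b\in B'_j$.
This is (\ref{eq:cont}) for $M[d']$, so $r$ is realized there by Lemma \ref{lem:realize}.
\end{proof}

The claim is symmetric in the two charts.
We construct an increasing continuous sequence $(g_\xi)_{\theta\leq\xi\leq\lambda}$ of partial elementary maps with $|g_\xi|\leq|\xi|$, such that $m_\eta$ is in the domain and $m'_\eta$ is in the range of $g_\xi$ for all $\eta<\xi$.
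The map $g_\theta\colon m_\eta\mapsto m'_\eta$ is elementary by part (2) of the invariant.
To obtain $g_{\xi+1}$, apply the claim twice with $\nu=|\xi|$.
Then $g_\lambda$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recount}]
Realize each $p\in S_x(M)$ by a tuple, and extend it to a chart by Lemma \ref{lem:chart}.
By Lemma \ref{lem:iso}, two types whose charts have the same invariant lie in the same orbit.
There are at most $(|\alpha|+2)^\theta$ invariants.
\end{proof}

\section{Generic pairs}

Fix $\lambda=\lambda^{<\lambda}>|T|$; in particular, $\lambda$ is regular.
A tuple is {\bf short} if it is indexed by an ordinal less than $\lambda$.
A {\bf pair} $(N,M)$ consists of models $M\prec N$ of cardinality $\lambda$, with $M$ saturated.

\begin{theorem}[The generic pair property]\label{thm:gpc}
Let $T$ be NIP, and let $\lambda=\lambda^{<\lambda}>|T|$ and $2^\lambda=\lambda^+$.
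Let $(M_\alpha)_{\alpha<\lambda^+}$ be a continuous elementary chain of models of cardinality $\lambda$ whose union is saturated of cardinality $\lambda^+$.
Then there is a club $C\subseteq\lambda^+$ such that the pairs $(M_\beta,M_\alpha)$, for $\alpha<\beta$ in $C$ of cofinality $\lambda$, are all isomorphic.
\end{theorem}

We first identify the isomorphism type in question.
This part does not use $2^\lambda=\lambda^+$.

\subsection{Existence}

\begin{definition}
A pair $(N,M)$ is {\bf generic} if, for every short tuple $d$ in $N$ and every short tuple $e$ in $\mon$, there is $e'$ in $N$ such that $M[de']\simeq M[de]$.
\end{definition}

\begin{lemma}\label{lem:exist}
For every pair $(N,M)$, there is $N'\succ N$ such that $(N',M)$ is a generic pair.
\end{lemma}

\begin{proof}
There are $\lambda$ short tuples $d$ in $N$.
For each of them, Theorem \ref{thm:recount} and $\lambda^{<\lambda}=\lambda$ show that the structures $M[de]$, with $e$ short, have at most $\lambda$ isomorphism types.
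Extend $N$ to a model of cardinality $\lambda$ containing one tuple $e$ for each $d$ and each such type.
Iterate this $\lambda$ times, taking unions at limits.
By regularity, each short tuple in the resulting model $N'$ appears at some stage.
\end{proof}

\subsection{Uniqueness}

\begin{definition}
A short tuple $d$ is {\bf closed} over $M$ if every $L_d$-formula has a $\lambda$-presentation $(B,\U,E)$ such that $E$ is an $L_d$-formula and all entries of the tuples in $B$ occur in $d$.
\end{definition}

An entry of $d$ lies in $M$ exactly when the predicate for equality with that entry is nonempty.
Hence an isomorphism $M[d]\to M'[d']$ sends the entries of $d$ in $M$ to the corresponding entries of $d'$, and it preserves closedness.
The empty tuple is closed: take $E=D$, and let $B$ consist of the empty tuple.
A short increasing union of closed tuples is closed.
Finally, every short tuple extends to a closed one, by $\omega$ rounds of applications of Proposition \ref{prop:presentation} and the regularity of $\lambda$.

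\begin{lemma}\label{lem:limit}
Let $M$ and $M'$ be saturated of cardinality $\lambda$, and let $\delta<\lambda$ be a limit ordinal.
Let $(d_i)_{i<\delta}$ and $(d'_i)_{i<\delta}$ be increasing sequences of closed tuples over $M$ and $M'$, with unions $d$ and $d'$.
If $M[d_i]\simeq M'[d'_i]$ for all $i<\delta$, then $M[d]\simeq M'[d']$.
\end{lemma}

\begin{proof}
Fix isomorphisms $h_i\colon M[d_i]\to M'[d'_i]$.
Let $g$ send each entry of $d$ that lies in $M$ to the corresponding entry of $d'$.
Then $h_i$ agrees with $g$ on the entries of $d_i$ in $M$.
Each $L_d$-formula belongs to some $L_{d_i}$, so $g$ is elementary from $M[d]$ to $M'[d']$.

For each formula $D$, choose $i$ with $D$ in $L_{d_i}$, and a $\lambda$-presentation $(B_D,\U_D,E_D)$ witnessing that $d_i$ is closed.
Its image under $h_i$ is $(g[B_D],g(\U_D),E_D)$, and this is a $\lambda$-presentation of $D$ in $M'[d']$.
With these choices, every partial elementary map extending $g$ preserves condition (\ref{eq:cont}) in both directions.
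By Lemma \ref{lem:realize}, every such map of cardinality less than $\lambda$ can be extended to take in any given element of $M$ or $M'$.
A back-and-forth construction of length $\lambda$ gives the isomorphism.
\end{proof}

\begin{theorem}\label{thm:unique}
Any two generic pairs are isomorphic.
\end{theorem}

\begin{proof}
Let $(N,M)$ and $(N',M')$ be generic.
We construct increasing sequences $(d_i)_{i<\lambda}$ in $N$ and $(d'_i)_{i<\lambda}$ in $N'$ of closed tuples such that $M[d_i]\simeq M'[d'_i]$.
We start with the empty tuples, since $M\simeq M'$.
At limit stages we take unions and apply Lemma \ref{lem:limit}.

At a successor stage, suppose that we wish to add $n\in N$.
Choose $e$ such that $d_ine$ is closed over $M$.
By genericity of $(N,M)$, we may take $e$ in $N$.
An isomorphism $M[d_i]\to M'[d'_i]$, together with $d_i\mapsto d'_i$, extends to an automorphism of $\mon$.
The image $f$ of $ne$ satisfies $M[d_ine]\simeq M'[d'_if]$.
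By genericity of $(N',M')$, we may take $f$ in $N'$.
Put $d_{i+1}=d_ine$ and $d'_{i+1}=d'_if$.
Elements of $N'$ are added symmetrically.

We can thus arrange that the two unions enumerate $N$ and $N'$.
The map matching their entries is elementary and carries $M$ onto $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gpc}]
For each $\xi<\lambda^+$, choose $F(\xi)<\lambda^+$ such that:
\begin{enumerate}
\item $M_{F(\xi)}$ realizes every $1$-type over a subset of $M_\xi$ of cardinality less than $\lambda$.
\item If $\gamma\leq\xi$, $M_\gamma$ is saturated, $d$ is a short tuple in $M_\xi$ and $e$ is any short tuple, then $M_\gamma[de']\simeq M_\gamma[de]$ for some $e'$ in $M_{F(\xi)}$.
\end{enumerate}
This is possible because the union of the chain is $\lambda^+$-saturated and, by Theorem \ref{thm:recount}, there are only $\lambda$ requirements.
Let $C$ be the club of limit ordinals closed under $F$.
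If $\alpha<\beta$ are in $C$ and have cofinality $\lambda$, then $M_\alpha$ is saturated by (1), and $(M_\beta,M_\alpha)$ is generic by (2).
Now apply Theorem \ref{thm:unique}.
\end{proof}

\section{Choice versus NIP}

We no longer assume that $T$ is NIP.

\begin{theorem}\label{thm:choice}
Let $\lambda=\lambda^{<\lambda}>|T|$, and let $M$ be saturated of cardinality $\lambda$.
Consider the following conditions.
\begin{enumerate}
\item $T$ is NIP.
\item $\E_\lambda(T)$ satisfies choice over $\Sat$.
\item $M$ has a setwise universal extension.
\item $\Aut(M)$ has at most $\lambda$ orbits on $S_n(M)$ for every $n<\omega$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$.
If $\lambda$ is not strongly inaccessible, all four are equivalent.
\end{theorem}

\begin{proof}
(2)$\Leftrightarrow$(3) is Lemma \ref{lem:criterion}.

(1)$\Rightarrow$(3):
Fix a generic pair $(N,M)$.
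Given $M\prec N'\in\K_\lambda$, Lemma \ref{lem:exist} provides a generic pair $(N'',M)$ with $N'\prec N''$.
By Theorem \ref{thm:unique}, it is isomorphic to $(N,M)$.
The isomorphism embeds $N'$ in $N$ and maps $M$ onto $M$.

(3)$\Rightarrow$(4):
Every type over $M$ is realized in some $N'\in\K_\lambda$.
So every orbit contains a type realized in the setwise universal extension, which has cardinality $\lambda$.

(4)$\Rightarrow$(1):
This is a standard counting argument; compare \cite{Sh950}.
As $\lambda=\lambda^{<\lambda}$ is not strongly inaccessible, $2^\mu=\lambda$ for some $\mu<\lambda$.
Suppose that $\varphi(x,y)$ has the independence property.
By saturation, there is $B\subseteq M^{|y|}$ of cardinality $\mu$, every subset of which has the form $\varphi(a,B)$ with $a$ in $M$.
Hence the $2^{2^\mu}=2^\lambda$ ultrafilters on $B$ have distinct limit types over $M$.
If $p$ is such a type and $\sigma\in\Aut(M)$, then $\sigma(p)$ depends only on the restriction of $\sigma$ to $B$.
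So the orbit of $p$ has at most $\lambda^\mu=\lambda$ elements, and there are $2^\lambda$ orbits.
\end{proof}

\begin{remark}
The generic pair property also implies (4).
Indeed, for a fixed saturated $M_\alpha$, each type over $M_\alpha$ is realized in all sufficiently large $M_\beta$, and isomorphic pairs $(M_\beta,M_\alpha)$ realize the same orbits.
So, when $\lambda$ is not strongly inaccessible, the above proves both directions of the generic pair conjecture.
For inaccessible $\lambda$, its non-structure direction is due to Shelah \cite{Sh906}.
We do not prove (2)$\Rightarrow$(1) for inaccessible $\lambda$.
\end{remark}

\begin{remark}
The first column of Table \ref{table} follows from Kihara's theorem.
If $T$ is stable, it is stable in $\lambda=\lambda^{|T|}$, so choice holds over every object by \cite[Theorem 5.6]{Kih26}.
Conversely, choice over $\yo M$ gives $|S_1(M)|\leq\lambda$ by Lemma \ref{lem:criterion}.
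Since every model in $\K_\lambda$ embeds in $M$, the theory is then stable in $\lambda$.
\end{remark}

\section{Concrete examples}

\begin{example}[The first uncountable cardinal]
Assume the continuum hypothesis, and let $T$ be countable.
On the types of finite tuples over the saturated model of cardinality $\aleph_1$, the automorphism group has at most $\aleph_1$ orbits if $T$ is NIP, and $2^{\aleph_1}$ orbits otherwise.
Thus $\E_{\aleph_1}(T)$ satisfies choice over $\Sat$ for real closed fields and for algebraically closed valued fields, but not for the random graph.
\end{example}

\begin{example}[Sharpness]
Let $T$ be the model completion of the theory of linear orders $<_n$ $(n<\omega)$ on one set.
It has quantifier elimination and is NIP.
Let $M$ be saturated of cardinality $\aleph_\alpha>\aleph_0$.
For any infinite regular cardinals $\kappa_n\leq\aleph_\alpha$, choose a cut of $(M,<_n)$ whose left side has cofinality $\kappa_n$.
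Finitely many nonempty open intervals from distinct orders always meet, so one $1$-type realizes all these cuts.
The sequence $(\kappa_n)_{n<\omega}$ is an invariant of its orbit.
Hence there are at least $(|\alpha|+1)^{\aleph_0}=(|\alpha|+2)^{\aleph_0}$ orbits, and the bound in Theorem \ref{thm:recount} is attained.
\end{example}

\section{Set-theoretic permutation models}

Take $\mon$ to be $\lambda^+$-saturated and strongly $\lambda^+$-homogeneous.
As in \cite{Kih26,Zap}, let $W_\lambda[[\mon]]$ be the permutation model with set of atoms $\mon$, group $\Aut(\mon)$, and supports of cardinality at most $\lambda$.
Let $M\prec\mon$ be saturated of cardinality $\lambda$, and put $H=\{\sigma\in\Aut(\mon):\sigma[M]=M\}$.

\begin{cor}\label{cor:perm}
Suppose that $\lambda=\lambda^{<\lambda}>|T|$ is not strongly inaccessible.
Then the following are equivalent.
\begin{enumerate}
\item $T$ is NIP.
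\item Every ordinal-indexed family of nonempty $H$-invariant sets of $W_\lambda[[\mon]]$ has a choice function in $W_\lambda[[\mon]]$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:choice}, it suffices to show that (2) holds exactly when $M$ has a setwise universal extension.

Let $N\prec\mon$ be such an extension, and let $(X_i)_i$ be a family as in (2).
Choose $x_i\in X_i$, supported by a model $N_i\succ M$ of cardinality $\lambda$.
An embedding $N_i\to N$ mapping $M$ onto $M$ extends to some $\sigma_i\in H$.
Then $\sigma_i(x_i)$ belongs to $X_i$ and is supported by $N$.
Hence $i\mapsto\sigma_i(x_i)$ is a choice function supported by $N$.

Conversely, list all $N_i$ of cardinality $\lambda$ with $M\prec N_i\prec\mon$, and let $X_i$ be the $H$-orbit of an enumeration of $N_i$.
By (2), there is a choice function, supported by a model $N\succ M$ of cardinality $\lambda$.
Every element of $\mon\setminus N$ is moved by $\Aut(\mon/N)$, so the chosen enumerations lie in $N$.
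Thus, for each $i$, some member of $H$ maps $N_i$ into $N$, and $N$ is setwise universal.
\end{proof}

\end{document}
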